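\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,theorem}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\def\proof{\medskip \noindent \textit{Proof:} }
\def\qed{\hfill $\square$ \medskip}
\def\d{\mathrm{d}}
\def\dv{\mathrm{div}}
\def\tr{\mathrm{tr}\,}
\def\vol{\mathrm{vol}}
\def\T{\mathcal{T}}
\def\A{\mathcal{A}}
\def\Lie{\mathcal{L}}

\begin{document}

\title{On divergence-free tensors of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study symmetric 2-tensors that are built from a pseudo-Riemannian metric and its derivatives and whose divergence vanishes identically. Their order is arbitrary, and they are not assumed to be natural.

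The main result states that such a tensor coincides, on every metric having a Killing field, with a natural tensor that derives from a variational principle. If the tensor is not natural, we require it to be polynomial or the signature to be definite.

In several cases the conservation law alone forces naturalness and a variational principle on all metrics. This happens if the order is at most three, if the tensor involves fewer than $3n$ derivatives in dimension $n$, or if it extends to dimension $n+1$.

In particular, Takens' problem has a positive answer, at every order, for tensors given by a formula valid in all dimensions, and Lovelock's theorem holds without the hypothesis of general covariance.
\end{abstract}

\tableofcontents

\section*{Introduction}

The geometric side of a gravitational field equation is a symmetric 2-tensor $T(g)$, built from the metric $g$ and finitely many of its derivatives. Three properties are usually expected of it:

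\medskip
- It is {\it divergence-free}, because the matter side of the equation is conserved.

\medskip
- It is {\it natural}, or generally covariant: it involves neither preferred coordinates nor background fields.

\medskip
- It is {\it variational}: at least locally, it is the Euler-Lagrange tensor of a Lagrangian.

\medskip
For a variational tensor the first two properties are equivalent, by Noether's Second Theorem (\cite{AP12}, \cite{NS}). This paper asks how much of the last two follows from the first.

For natural tensors, this is Takens' problem (\cite{Takens}). At second order the answer is contained in Lovelock's classification (\cite{Lovelock}), which Navarro extended to non-symmetric tensors (\cite{Navarro}). Anderson and Pohjanpelto gave a positive answer at third order (\cite{AP12}), and Deser and Pang reached sixth order in dimension two (\cite{DP}). Deser has proposed arguments for every order (\cite{Deser19}, \cite{Deser23}); he describes the general one as a physicist's proof, which leaves some cases untreated. All these works take naturalness as a hypothesis.

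Our main result has no restriction on the order or on the dimension $n\geq 2$:

\medskip
{\bf Theorem \ref{Main}:} {\it Let $T$ be a divergence-free, symmetric 2-tensor. Assume that $T$ is natural, or that it is polynomial, or that the signature is definite. Then there exists a natural, locally variational tensor $V$ such that $T(g)=V(g)$ for every metric $g$ with a non-zero Killing field.}
\medskip

Thus the stationary, axisymmetric, homogeneous or plane-wave solutions of such a field equation are exactly those of a generally covariant Lagrangian theory.

The theorem does not say that $T=V$ on all metrics. In this generality that is false (Section \ref{Example}), and we do not claim it for arbitrary natural tensors either. For these, Theorem \ref{Structure} describes the difference $T-V$. However, we do obtain naturalness and a variational principle on all metrics in three situations.

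The first is that of low order:

\medskip
{\bf Theorem \ref{LowOrder}:} {\it Any divergence-free, symmetric 2-tensor of order $\leq 3$ is natural and locally variational. If $n\geq 3$, the same is true of quasilinear tensors of order $4$.}
\medskip

This removes naturalness from the hypotheses of \cite{AP12} and of Lovelock's theorem (Corollary \ref{Lovelock}). For instance, in dimension four the only divergence-free, symmetric expressions $T^{ab}(x,g,\partial g,\partial^2 g)$ are the constant linear combinations of the Einstein tensor and the metric.

The second concerns polynomial tensors of any order:

\medskip
{\bf Theorem \ref{FewDerivatives}:} {\it A divergence-free, polynomial, symmetric 2-tensor with at most $3n-1$ derivatives in each term is natural and locally variational. If it is known to be natural, the bound can be raised to $3n+2$.}
\medskip

In dimension four, this settles Takens' problem for all curvature corrections with up to fourteen derivatives.

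The third is that of tensors which remain divergence-free in one more dimension (Theorem \ref{Extension}). Here the Lagrangian is explicit:

\medskip
{\bf Corollary \ref{Universal}:} {\it If a formula in the curvature and its covariant derivatives defines a divergence-free, symmetric 2-tensor in every dimension, then this tensor is the Euler-Lagrange tensor of $2Q$, where $Q$ is the coefficient of $g^{ab}$ in the formula.}
\medskip

The proofs start from a known identity for the Helmholtz operator (\cite{AP12}, \cite{DP}). The new step is to linearize it at a metric with a Killing field, and then to show that such metrics are numerous enough to detect any polynomial of low degree. The count behind this last fact is close to the work on polynomial equations with translation symmetry in \cite{AP95}. Recovering a Lagrangian by rescaling the metric is a classical device. The idea of reading it from the coefficient of $g^{ab}$ appears heuristically in \cite{Deser19}, and products with a flat factor are used in a similar spirit in \cite{GPS}.

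\medskip
Section 1 fixes the notation, and Section 2 studies metrics with a Killing field. Section 3 proves the results on low order and few derivatives. Section 4 proves the main theorem. The last Section treats dimension-independent and conformal tensors, and gives the example.

\section{Preliminaries}

\subsection{Tensors associated to a metric}

Let $X$ be a connected, oriented manifold of dimension $n\geq 2$, and let $M\to X$ be the bundle of metrics of a fixed signature. Metrics, vector fields and diffeomorphisms may be defined on open subsets of $X$.

\begin{definition}
A tensor of order $\leq k$ is a smooth morphism of bundles $T\colon J^kM\to S^2TX$. It is divergence-free if $\dv_g\,T(g)=0$ for every metric $g$. It is natural if it commutes with orientation-preserving diffeomorphisms.
\end{definition}

Thus ``tensor'' means symmetric, contravariant 2-tensor, and its components may depend explicitly on the point. Scalars, also called Lagrangians, and tensors of other types are defined in the same way.

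We use two notions of size. Neither depends on the chart.

\begin{definition}
A function on $J^kM$ has degree $\leq d$ if it is a polynomial of degree $\leq d$ in the derivatives $g_{ab,I}$ with $|I|\geq 3$, whose coefficients are smooth functions on $J^2M$.

It is polynomial, with at most $w$ derivatives, if it is a sum of terms
$$ c(x,g_{ab})\; g_{a_1b_1,I_1}\cdots g_{a_rb_r,I_r} \qquad \mbox{with} \quad |I_1|+\ldots+|I_r|\leq w \ . $$
\end{definition}

For tensors, these conditions refer to the components. A polynomial function with at most $3n-1$ derivatives has degree $\leq n-1$.

Fix a point $x$, a metric $g_x$ at $x$ and an oriented chart centred at $x$. The group $G=SO(g_x)$ acts linearly on this chart. The $k$-jets at $x$ of metrics with value $g_x$ for which the chart is normal form a vector space
$$ N=N_2\times\ldots\times N_k \ , $$
where $N_j$ collects the derivatives of order $j$. Any $k$-jet of a metric is carried into $N$ by an orientation-preserving diffeomorphism, and the following is classical (\cite{Epstein}, \cite{Stredder}):

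\begin{theorem}\label{Replacement}
Restriction to $N$ identifies natural tensors of order $\leq k$ with $G$-equivariant smooth maps $N\to S^2T_xX$. Polynomial tensors correspond to polynomial maps.
\end{theorem}

\subsection{The Helmholtz operator}

We write $\T(g)=T(g)\,\vol_g$ for the density associated to a tensor $T$, and a dot for total contraction. The tensor is divergence-free if and only if
\begin{equation}\label{Weak}
\int \T(g)\cdot \Lie_Y g=0
\end{equation}
for all metrics $g$ and all compactly supported vector fields $Y$. In a chart, this reads
\begin{equation}\label{Coordinates}
2\,\partial_b\left(\T^{ab}g_{ac}\right)=\T^{ab}\,\partial_c g_{ab} \ .
\end{equation}

The Euler-Lagrange tensor $E(L)$ of a Lagrangian $L$ is defined by
$$ \int \frac{\d}{\d s}\Big|_{s=0} L(g+sh)\,\vol_{g+sh}=\int E(L)(g)\cdot h\ \vol_g $$
for compactly supported $h$. If $L$ is natural, then $E(L)$ is natural and divergence-free.

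\begin{definition}
Let $D_g$ be the linearization of $\,\T$ at $g$, and let $D_g^*$ be its formal adjoint. The Helmholtz operator of $T$ is
$$ H_g:=D_g-D_g^* \ . $$
The tensor $T$ is locally variational if $H_g=0$ for every $g$.
\end{definition}

This is the usual necessary and sufficient condition for $T$ to be locally an Euler-Lagrange tensor. When several tensors are involved, we write $H^T$. Natural Lagrangians are provided by the following result (\cite{And84}; see also \cite[\S 2]{AP12}):

\begin{theorem}[Anderson]\label{Anderson}
A natural, locally variational tensor is the Euler-Lagrange tensor of a natural Lagrangian if $n\not\equiv 3 \pmod 4$. If $n\equiv 3\pmod 4$, this holds after subtracting a generalized Cotton tensor.
\end{theorem}

The failure of $T$ to be natural along a vector field $Y$, with flow $\tau_s$, is measured by
$$ \A_Y(g):=\frac{\d}{\d s}\Big|_{s=0}\tau_{s*}\,\T(\tau_s^*g)=D_g(\Lie_Yg)-\Lie_Y\T(g) \ . $$
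The first expression shows that $\A_Y$ is the density of a tensor of order $\leq k$. It also shows that $\A_Y$ is divergence-free, or of degree $\leq d$, whenever $T$ is.

\begin{lemma}\label{Defect} Let $T$ be a tensor of order $\leq k$.
\begin{enumerate}
\item Let $\mathcal K\subset J^kM$ be stable under diffeomorphisms. If every $\A_Y$ vanishes on $\mathcal K$, then the restriction of $T$ to $\mathcal K$ commutes with orientation-preserving diffeomorphisms.
\item If $T$ is divergence-free, then $\A_Y(g)=H_g(\Lie_Yg)$.
\end{enumerate}
\end{lemma}

\proof The derivative of $\tau_{s*}\T(\tau_s^*g)$ at any $s$ is $\tau_{s*}\A_Y(\tau_s^*g)$, so $T$ commutes with flows on $\mathcal K$. Since $X$ is connected, any finite jet of an orientation-preserving diffeomorphism is the jet of a composition of flows. This proves {\it 1}.

Differentiating (\ref{Weak}) in a compactly supported direction $h$ gives
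$$ 0=\int D_gh\cdot\Lie_Yg+\T(g)\cdot\Lie_Yh=\int h\cdot\left(D_g^*(\Lie_Yg)-\Lie_Y\T(g)\right) \ . $$
Hence $D_g^*(\Lie_Yg)=\Lie_Y\T(g)$. This identity is local, so it holds for every $Y$, and {\it 2} follows.
\qed

\section{Metrics with a Killing field}

\begin{definition}
A Killing jet is the jet, at a point $x$, of a metric that has a Killing field $K$ near $x$ with $K_x\neq 0$.
\end{definition}

Killing jets form a set that is stable under diffeomorphisms. On a connected domain, the zeros of a non-zero Killing field are nowhere dense. By continuity, two tensors that agree on Killing jets therefore agree on any metric with a non-zero Killing field on a connected domain.

\begin{proposition}\label{Killing}
Let $T$ be divergence-free, and let $g$ be a metric with a nowhere vanishing Killing field $K$.
\begin{enumerate}
\item $\A_Y(g)=0$ for every vector field $Y$.
\item If $T$ is natural, then $H_g=0$.
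\end{enumerate}
\end{proposition}

\proof For every metric $g'$ we have $\A_K(g')=H_{g'}(\Lie_Kg')$. Since $\Lie_Kg=0$, the tensor $\A_K$ vanishes at $g$, and its linearization at $g$ is
$$ H_g\circ\Lie_K \ . $$
In a chart where $K=\partial_t$, the operator $\Lie_K$ is $\partial_t$. Therefore, a linear differential operator $P$ with $P\circ \Lie_K=0$ is zero.

If $T$ is natural, then $\A_K$ vanishes identically. So $H_g\circ\Lie_K=0$, which proves {\it 2}.

In general, we linearize the identity $\dv_{g'}\,\A_K(g')=0$ at $g$. As $\A_K(g)=0$, the result is $\dv_g\circ H_g\circ\Lie_K=0$, and hence $\dv_g\circ H_g=0$. The operator $H_g$ is skew-adjoint, and the adjoint of $\dv_g$ is a multiple of $Y\mapsto\Lie_Yg$. Taking adjoints gives $H_g(\Lie_Yg)=0$, which is {\it 1}.
\qed

Next we find a Lagrangian for the equations reduced by the symmetry. Consider a chart $U\times I$, with coordinates $x^1,\ldots,x^{n-1},t$. We call a tensor field {\it invariant} if its components do not depend on $t$. Put
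$$ \Lambda(g):=2\,\T^{ta}(g)\,g_{at} \ . $$

\begin{proposition}\label{Reduced}
Let $T$ be divergence-free. If $g$ is invariant, then so is $\T(g)$. Moreover, for any $t\in I$ and any invariant $h$ with compact support in $U$,
$$ \int_{U\times\{t\}}\T(g)\cdot h=\int_{U\times\{t\}}\frac{\d}{\d s}\Big|_{s=0}\Lambda(g+sh) \ . $$
That is, on invariant metrics $\T$ is the Euler-Lagrange expression of $\Lambda$, in $n-1$ independent variables.
\end{proposition}

\proof The component $c=t$ of (\ref{Coordinates}) is
$$ \partial_t\Lambda+\sum_{i<n}\partial_i\left(2\,\T^{ia}g_{at}\right)=\T\cdot\partial_tg \ . $$
Apply it to the metric $g+sf(t)h$, where $f$ is an arbitrary function. Differentiate at $s=0$ and integrate over $U$. The sum contributes nothing, because $h$ has compact support.

The integral over $U$ of the variation of $\Lambda$ is a finite sum $\sum_{j\geq 0}c_j(t)f^{(j)}(t)$, where $c_0$ is the right-hand side of the formula to be proved. If $b(t)$ denotes its left-hand side, we obtain
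$$ \Big(\sum_j c_jf^{(j)}\Big)'=b\,f' \ . $$
Since $f$ is arbitrary,
$$ c_0'=0 \ , \qquad c_0+c_1'=b \ , \qquad c_j+c_{j+1}'=0 \quad (j\geq 1) \ . $$
By descending induction, $c_j=0$ for $j\geq 1$. Hence $b=c_0$, and this function is constant. As $h$ is arbitrary, $\T(g)$ does not depend on $t$.
\qed

\section{Tensors of low degree}

\subsection{Two lemmas}

\begin{lemma}\label{Interpolation}
A function of degree $\leq n-1$ that vanishes on Killing jets is zero.
\end{lemma}

\proof Fix a 2-jet $p$ at a point $x$. We first claim that, for any non-zero $v\in T_xX$, there is a metric $g_0$ with 2-jet $p$ and a Killing field $K$ with $K_x=v$.

A curvature tensor is determined by its sectional curvatures. Dually, the space of curvature tensors is spanned by the elements $(\xi\wedge e)\otimes(\xi\wedge e)$, with $\xi,e\in T_x^*X$. Every plane of covectors contains a non-zero element that annihilates $v$, so we may assume $\xi(v)=0$. On the vector space $T_xX$, consider the metrics
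$$ g_x+\sum_i c_i\,\xi_i^{\,2}\; e_i\otimes e_i \ , \qquad \xi_i(v)=0 \ , $$
where each $\xi_i$ is viewed as a linear function. They are invariant under translation along $v$. Their curvature at the origin is a fixed non-zero multiple of $\sum c_i(\xi_i\wedge e_i)\otimes(\xi_i\wedge e_i)$, so it can be any curvature tensor. Finally, the metric and the curvature at $x$ determine a 2-jet up to a diffeomorphism whose differential at $x$ is the identity. The claim follows.

Now let $f$ be as in the statement, and suppose it is not zero over $p$. In a fixed chart, its restriction to the fibre over $p$ is a polynomial on
$$ W=\bigoplus_{j\geq 3}S^jT_x^*X\otimes S^2T_x^*X \ . $$
Give weight $j-2$ to the $j^{th}$ summand. Let $F\neq 0$ be the component of $f$ of highest weight, and let $m$ be this weight.

The elements $\xi^j\otimes h$ span $W$, and $F$ has degree $\leq n-1$. By polarization, $F$ is non-zero on some element
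$$ y=\sum_{i=1}^{n-1}\xi_i^{\,j_i}\otimes h_i \ . $$
Choose $v\neq 0$ annihilated by $\xi_1,\ldots,\xi_{n-1}$, and take $g_0$ and $K$ as in the claim. Since $K_x\neq 0$, there are $K$-invariant functions $u_i$ with $u_i(x)=0$ and $\d_xu_i=\xi_i$, and $K$-invariant extensions of the $h_i$. Near $x$, the metric
$$ g_\lambda=g_0+\sum_i \frac{\lambda^{j_i-2}}{j_i!}\,u_i^{\,j_i}\,h_i $$
has 2-jet $p$ and Killing field $K$. For $j\geq 3$, its derivatives of order $j$ at $x$ are $\lambda^{j-2}y_j+O(\lambda^{j-3})$ as $\lambda\to\infty$, where $y_j$ is the $j^{th}$ component of $y$. Therefore
$$ 0=f(g_\lambda)(x)=\lambda^mF(y)+O(\lambda^{m-1}) \ , $$
a contradiction.
\qed

\begin{lemma}\label{Skew}
Let $H$ be a skew-adjoint differential operator of order $\leq 2$, from symmetric 2-covariant tensors to the dual densities. If $H(\Lie_Yg)=0$ for every $Y$, then $H=0$.
\end{lemma}

\proof Suppose that $H\neq 0$, and let $d\leq 2$ be its order. Its principal symbol is a bilinear form $\sigma(\xi)(h,h')$, homogeneous of degree $d$ in $\xi$, with
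$$ \sigma(\xi)(h,h')=(-1)^{d+1}\sigma(\xi)(h',h) \ . $$
By hypothesis, it vanishes when $h$, and hence also when $h'$, is the symmetric product of $\xi$ with a covector.

If $d=0$, this gives $\sigma=0$.

If $d=1$, write $\sigma(\xi)(h,h')=\sigma^{abc}h_{ab}\xi_c$ for a fixed $h'$. Then $\sigma^{abc}$ is symmetric in $a,b$ and skew-symmetric in $b,c$, so it is zero.

If $d=2$, write $\sigma(\xi)(h,h')=\sigma^{ab,cd,ef}h_{ab}h'_{cd}\xi_e\xi_f$, with $\sigma$ symmetric in each pair. Its symmetrizations in $b,e,f$ and in $d,e,f$ vanish. A tensor $G^{ab,ef}$ that is symmetric in each pair, and whose symmetrization in the last three indices vanishes, satisfies $G^{ab,ef}=G^{ef,ab}$ (\cite[\S 1.2]{Navarro}). So the pair $ef$ can be interchanged with either of the other two pairs. It follows that $\sigma$ is symmetric in $h,h'$. As it is also skew-symmetric, it is zero.

In all cases $\sigma=0$, which contradicts the choice of $d$.
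\qed

\begin{proposition}\label{Criterion}
Let $T$ be divergence-free.
\begin{enumerate}
\item If $T$ has degree $\leq n-1$, then it is natural.
\item If $T$ is natural and, in every chart, the coefficients of order $\geq 3$ of its Helmholtz operator have degree $\leq n-1$, then it is locally variational.
\end{enumerate}
\end{proposition}

\proof In the first case, each $\A_Y$ has degree $\leq n-1$, and it vanishes on Killing jets by Proposition \ref{Killing}. So it is zero by Lemma \ref{Interpolation}, and $T$ is natural by Lemma \ref{Defect}.

In the second case, the coefficients in question vanish on Killing jets by Proposition \ref{Killing}, so they are zero. Thus $H_g$ has order $\leq 2$. Since $H_g(\Lie_Yg)=\A_Y(g)=0$, Lemma \ref{Skew} applies.
\qed

\subsection{Low order and few derivatives}

A tensor of order $4$ is {\it quasilinear} if it is affine in the fourth derivatives and their coefficients are functions on $J^2M$. The Euler-Lagrange tensor of any function of the metric and the curvature is of this kind.

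\begin{theorem}\label{LowOrder}
A divergence-free tensor is natural and locally variational in each of the following cases:
\begin{enumerate}
\item It has order $\leq 4$ and degree $\leq n-1$.
\item It has order $\leq 3$.
\item It is quasilinear of order $4$, and $n\geq 3$.
\end{enumerate}
\end{theorem}

\proof In case {\it 1}, $T$ is natural by Proposition \ref{Criterion}. The coefficients of orders 3 and 4 of $D_g$ are derivatives of $\T$ with respect to third and fourth derivatives of the metric, so they have degree $\leq n-2$. The coefficients of orders 3 and 4 of $H_g$ are linear combinations of these and of their first total derivatives. A total derivative raises the degree by at most one, so the second part of Proposition \ref{Criterion} applies.

It remains to show that in the other two cases $T$ has degree $\leq n-1$. The argument is the classical one for divergence-free tensors (cf. \cite{And78}, \cite{Lovelock}, \cite{Navarro}). Let $\partial_{\xi,h}$ be the derivative, with respect to the third derivatives of the metric, in the direction $\xi^3\otimes h$.

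In case {\it 2}, differentiating $\dv\,T=0$ with respect to the fourth derivatives, in the direction $\xi^4\otimes h$, gives
$$ \xi_b\,\partial_{\xi,h}T^{ab}=0 \ . $$
The operators $\partial_{\xi,h}$ commute. Hence the contraction of $\partial_{\xi_1,h_1}\cdots\partial_{\xi_n,h_n}T$ with each $\xi_i$ is zero. This derivative thus vanishes when the $\xi_i$ are a basis and, by continuity, always. So $T$ has degree $\leq n-1$.

In case {\it 3}, write $T=P\cdot\partial^4g+B$, where $P$ has order $\leq 2$ and $B$ has order $\leq 3$. The same differentiation shows that $\xi_b\,\partial_{\xi,h}B^{ab}$ is affine in the third derivatives. It is therefore annihilated by $n-1\geq 2$ further operators $\partial_{\xi_i,h_i}$. As before, $B$ has degree $\leq n-1$, and so does $T$.
\qed

\begin{corollary}\label{Lovelock}
The Lovelock tensors $L_0,\ldots,L_m$, where $m$ is the integer part of $(n-1)/2$, are a basis for the space of all divergence-free, symmetric 2-tensors of order $\leq 2$, natural or not.
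\end{corollary}

\proof Such a tensor is natural by Theorem \ref{LowOrder}. By \cite[\S 3]{Navarro}, whose argument does not involve the orientation, it is a polynomial of degree $\leq m$ in the curvature.

By the invariant theory of $G$, a term that depends on the orientation is a contraction of one volume form with metrics and $r\leq m$ curvature factors. Counting indices shows that $n$ is even. The volume form can take at most two indices from each curvature factor, by the Bianchi identity, and at most one of the two free indices. So a non-zero term requires $n\leq 2r+1$. For even $n$, this contradicts $2r\leq n-1$.

Hence the tensor commutes with all diffeomorphisms, and Lovelock's theorem applies (\cite{Lovelock}, \cite[\S 5]{Navarro}).
\qed

\begin{theorem}\label{FewDerivatives}
Let $T$ be a divergence-free, polynomial tensor with at most $w$ derivatives.
\begin{enumerate}
\item If $w\leq 3n-1$, then $T$ is natural and locally variational.
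\item If $T$ is natural and $w\leq 3n+2$, then $T$ is locally variational.
\end{enumerate}
\end{theorem}

\proof If $w\leq 3n-1$, then $T$ has degree $\leq n-1$, so it is natural. It thus suffices to prove {\it 2}.

The coefficients of order $d$ of $D_g$ and of $D_g^*$ are polynomial, with at most $w-d$ derivatives. For $d\geq 3$ this number is at most $3n-1$, so these coefficients have degree $\leq n-1$. We conclude by Proposition \ref{Criterion}.
\qed

\section{Tensors of arbitrary order}

\subsection{Rescaling a natural tensor}

Let $S$ be a natural tensor, not necessarily divergence-free, and let $\mathfrak s\colon N\to S^2T_xX$ be the corresponding equivariant map. For $\mu\in\mathbb R$, let $S^\mu$ be the natural tensor defined by
$$ (y_2,\ldots,y_k)\ \longmapsto\ \mathfrak s(\mu^2y_2,\ldots,\mu^ky_k) \ . $$
It depends smoothly on $\mu$, and $S^1=S$. Rescaling normal coordinates shows that
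\begin{equation}\label{Rescale}
S^\mu(g)=\mu^{-2}\,S(\mu^{-2}g) \qquad (\mu>0) \ .
\end{equation}

Taylor's formula at $\mu=0$ gives
\begin{equation}\label{Taylor}
S^\mu=\sum_{w=0}^n\mu^wS_w+\mu^{n+1}R^\mu \ .
\end{equation}
Here $R^\mu$ is a family of natural tensors, smooth in $\mu$. Each $S_w$ is natural and polynomial, with exactly $w$ derivatives in each term, so that $(S_w)^\mu=\mu^wS_w$. Define
\begin{equation}\label{DefV}
V:=\sum_{w=0}^nS_w+E(L) \ , \qquad L:=-2\int_0^1\tr R^\mu\ \d\mu \ .
\end{equation}
The Lagrangian $L$ is natural.

In the next statement we identify densities with tensors by means of $\vol_g$. The symbol $H_g(g)$ denotes the Helmholtz operator at $g$, applied to the variation $h=g$.

\begin{lemma}\label{Homotopy}
For any natural tensor $S$ and any metric $g$,
$$ S(g)=V(g)-2\int_0^1H^{R^\mu}_g(g)\ \d\mu \ . $$
\end{lemma}

\proof Let $\mathcal S^\mu$ be the density of $S^\mu$, and let $D^\mu$ be its linearization. By (\ref{Rescale}), $\mathcal S^\mu(g)=\mu^{n-2}\mathcal S^1(\mu^{-2}g)$. Therefore
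$$ \mu\,\partial_\mu\mathcal S^\mu=(n-2)\,\mathcal S^\mu-2D^\mu_g(g) \ . $$
On the other hand, the Lagrangian $\tr S^\mu$ has density $\mathcal S^\mu\cdot g$, whose Euler-Lagrange expression is $\mathcal S^\mu+(D_g^\mu)^*(g)$. Combining the two formulas,
$$ 2E(\tr S^\mu)=nS^\mu-\mu\,\partial_\mu S^\mu-2H^{S^\mu}_g(g) \ . $$

Apply this identity to the natural tensor $S-\sum_{w\leq n}S_w$, whose rescaled family is $\mu^{n+1}R^\mu$. After dividing by $\mu^{n+1}$, we get
$$ \partial_\mu(\mu R^\mu)=-2E(\tr R^\mu)-2H_g^{R^\mu}(g) \ . $$
Integration from $0$ to $1$ gives the statement, since $R^1=S-\sum_{w\leq n}S_w$.
\qed

\subsection{The main theorem}

\begin{theorem}\label{Main}
Let $T$ be a divergence-free tensor of any order. Assume that $T$ is natural, or that it is polynomial, or that the signature is definite.

Then there exists a natural, divergence-free, locally variational tensor $V$ such that
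$$ T(g)=V(g) $$
for every metric $g$, on a connected domain, that has a non-zero Killing field.
\end{theorem}

By Theorem \ref{Anderson}, $V$ is the Euler-Lagrange tensor of a natural Lagrangian, up to a generalized Cotton tensor when $n\equiv 3\pmod 4$.

\proof {\it Step 1: there is a natural tensor $S$ that agrees with $T$ on Killing jets.}

If $T$ is natural, take $S=T$. Otherwise, let $\mathfrak t$ be the restriction of $T$ to $N$, and let $Z\subset N$ be the $G$-stable subset of Killing jets. By Proposition \ref{Killing} and Lemma \ref{Defect}, $T$ commutes with orientation-preserving diffeomorphisms on Killing jets. In particular, $\mathfrak t$ is $G$-equivariant on $Z$. We look for an equivariant map $\mathfrak s$ on $N$ that agrees with $\mathfrak t$ on $Z$.

If the signature is definite, then $G$ is compact, and we take the average of $\mathfrak t$ over $G$.

If $T$ is polynomial, then $\mathfrak t$ lies in a finite-dimensional $G$-module of polynomial maps. Those that vanish on $Z$ form a submodule, and the class of $\mathfrak t$ in the quotient is invariant. As $G$ is reductive, this class has an invariant representative $\mathfrak s$.

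Let $S$ be the natural tensor defined by $\mathfrak s$. Any Killing jet can be carried into $Z$, and both $S$ and $T$ commute with this operation. So they agree on all Killing jets. Note that $S$ need not be divergence-free.

\medskip
{\it Step 2: if $g$ has a nowhere vanishing Killing field, then}
\begin{equation}\label{Star}
\dv_g\,S(g)=0 \ , \qquad H^S_g(g)=0 \ .
\end{equation}

The first equality holds because $S(g)=T(g)$. For the second, take a chart in which the Killing field is $\partial_t$. Since $S$ is natural and $g$ is invariant, the linearization of the density of $S$ at $g$ can be written as
$$ \sum_j D_j\,\partial_t^{\,j} \ , $$
where the $D_j$ are operators in the other variables, with coefficients independent of $t$. On invariant tensors this operator acts as $D_0$, and its adjoint acts as $D_0^*$.

On invariant metrics $S$ agrees with $T$. By Proposition \ref{Reduced}, $D_0$ is therefore the linearization of an Euler-Lagrange expression, so $D_0=D_0^*$. Thus $H_g^S$ annihilates every invariant tensor, and in particular $g$.

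\medskip
{\it Step 3: conclusion.}

A constant multiple of $g$ has the same Killing fields as $g$. By (\ref{Rescale}), the conditions (\ref{Star}) hold for $S^\mu$ when $\mu>0$. They are linear in the tensor, and everything is smooth in $\mu$. Hence they also hold for the tensors $S_w$ and $R^\mu$ of (\ref{Taylor}), for $0\leq\mu\leq 1$.

For $w\leq n$, the vector field $\dv\,S_w$ is polynomial with at most $n+1\leq 3n-1$ derivatives, and it vanishes on Killing jets. By Lemma \ref{Interpolation}, it is zero. By Theorem \ref{FewDerivatives}, $S_w$ is then locally variational. So the tensor $V$ of (\ref{DefV}) is natural, divergence-free and locally variational.

Finally, the integral in Lemma \ref{Homotopy} vanishes on Killing jets, by (\ref{Star}) for $R^\mu$. Hence $V=S=T$ on Killing jets.
\qed

For natural tensors, the construction is canonical and also describes the difference $T-V$. Let us call {\it gauge-invariant} a family of linear differential operators $\alpha_g$, from symmetric 2-covariant tensors to $n$-forms, whose coefficients are smooth functions of a finite jet of $g$ and such that
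$$ \alpha_g(\Lie_Yg)=0 \qquad \mbox{for all $g$ and $Y$} \ . $$
For any function $f$ on $X$, the adjoint $\alpha^*(f)$ is the tensor defined by
$$ \int \alpha^*(f)(g)\cdot h\ \vol_g=\int f\,\alpha_g(h) \ . $$
By (\ref{Weak}), it is divergence-free.

\begin{theorem}\label{Structure}
A natural tensor $T$ is divergence-free if and only if
$$ T=V+\alpha^*(1) \ , $$
where $V$ is natural, divergence-free and locally variational, and $\alpha$ is natural and gauge-invariant.

Both can be chosen to depend linearly on $T$, in such a way that $\alpha_g=0$ whenever $g$ has a nowhere vanishing Killing field, and $\alpha=0$ if and only if $T$ is locally variational.
\end{theorem}

\proof Sufficiency has just been observed. Conversely, take $S=T$ in (\ref{Taylor}). By (\ref{Rescale}), the tensors $S_w$ and $R^\mu$ are divergence-free for $0\leq \mu\leq 1$. Define $V$ by (\ref{DefV}), and put
$$ \alpha_g(h):=2\int_0^1 g\cdot H_g^{R^\mu}(h)\ \d\mu \ . $$
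This operator is natural. It is gauge-invariant by Lemma \ref{Defect}, and it vanishes on Killing jets by Proposition \ref{Killing}. Since Helmholtz operators are skew-adjoint, Lemma \ref{Homotopy} says that $T=V+\alpha^*(1)$.

If $\alpha=0$, then $T=V$ is locally variational. If $T$ is locally variational, then so are the $S^\mu$, the $S_w$ and the $R^\mu$, and $\alpha=0$.
\qed

\section{Further consequences}

\subsection{Tensors that extend to one more dimension}

Fix $\varepsilon=\pm1$. To a metric $g$ on $X$ we associate the metric $\widehat g=g+\varepsilon\,\d t^2$ on $X\times\mathbb R$. The {\it restriction} of a tensor $\widehat T$ on $X\times\mathbb R$ is the tensor on $X$ that sends $g$ to the component of $\widehat T(\widehat g)$ tangent to $X\times\{0\}$.

\begin{theorem}\label{Extension}
Let $\widehat T$ be any divergence-free tensor on $X\times\mathbb R$. Its restriction to $X$ is the Euler-Lagrange tensor of
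$$ L(g):=2\varepsilon\;\widehat T(\widehat g)(\d t,\d t)\big|_{t=0} \ , $$
and this Lagrangian is natural.
\end{theorem}

\proof Apply Proposition \ref{Reduced} to $\widehat T$, to the invariant metric $\widehat g$ and to variations $h$ that come from $X$. On product metrics $\Lambda=L\,\vol_g$, so the restriction is $E(L)$.

All jets of product metrics are Killing jets. By Proposition \ref{Killing} and Lemma \ref{Defect}, $\widehat T$ commutes on them with $\tau\times\mathrm{Id}$, for any orientation-preserving diffeomorphism $\tau$ of $X$. Hence $L$ is natural.
\qed

By a {\it formula} we mean a linear combination of contractions of the metric, its dual, the curvature and its covariant derivatives. A formula can be evaluated in any dimension. One with two free indices can be written as
$$ T^{ab}=Q\,g^{ab}+U^{ab} \ , $$
where $Q$ is a scalar formula and, in every term of $U$, both free indices lie on curvature factors or on their derivatives.

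\begin{corollary}\label{Universal}
If a symmetric formula $T^{ab}=Q\,g^{ab}+U^{ab}$ is divergence-free in dimension $n+1$, then in dimension $n$
$$ T=E(2Q) \ . $$
Consequently, the symmetric formulas that are divergence-free in every dimension are exactly the Euler-Lagrange tensors of scalar formulas.
\end{corollary}

\proof The curvature of $\widehat g$ and its covariant derivatives are pulled back from $X$. So the restriction of the formula is the same formula in dimension $n$, and $U(\d t,\d t)=0$. Theorem \ref{Extension} gives $L=2\varepsilon\,Q\,\widehat g^{\,tt}=2Q$.

Conversely, the Euler-Lagrange tensor of a scalar formula is computed by the same integrations by parts in every dimension, and it is always divergence-free.
\qed

As an illustration, the Einstein tensor $Ric-\frac r2\,g^*$ has $Q=-r/2$, and we recover the Hilbert Lagrangian $-r$.

\subsection{Trace-free tensors}

The next statement assumes the conservation law in a single dimension.

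\begin{corollary}
Consider Riemannian metrics in even dimension $n$. Let $T$ be a symmetric formula with $n$ derivatives in each term, which is divergence-free and trace-free in dimension $n$. Then $T$ is the Euler-Lagrange tensor of a local conformal invariant of weight $-n$.
\end{corollary}

\proof By Theorems \ref{FewDerivatives} and \ref{Anderson}, $T=E(L)$ for a natural Lagrangian $L$. The operator $E$ commutes with the rescaling of Section 4 and with reversal of the orientation. We may therefore replace $L$ by the even part of its Taylor coefficient with $n$ derivatives, which is a scalar formula.

Since $\tr T=0$, the integral of $L$ over closed manifolds is conformally invariant. By Alexakis' theorem (\cite{Alexakis}), such an integrand is the sum of a local conformal invariant, a divergence and a multiple of the Pfaffian. The last two have zero Euler-Lagrange tensor.
\qed

\subsection{An example}\label{Example}

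We finally show, in every dimension and signature, that the Killing field cannot be omitted from Theorem \ref{Main}.

Let $r$ be the scalar curvature, put $\varphi_j=\Delta^jr$, and let $\dot\varphi_j$ be the linearization of $\varphi_j$. Define
$$ \alpha_g(h)=\sum_{j=0}^n(-1)^j\,\dot\varphi_j(h)\ \d\varphi_0\wedge\ldots\wedge\widehat{\d\varphi_j}\wedge\ldots\wedge\d\varphi_n \ . $$
For $h=\Lie_Yg$, this is the contraction of $Y$ with the $(n+1)$-form $\d\varphi_0\wedge\ldots\wedge\d\varphi_n$, which is zero. So $\alpha$ is gauge-invariant, and $\alpha^*(f)$ is a divergence-free, polynomial tensor for every function $f$.

The covector $\d_x\varphi_j$ depends on the $(2j+3)$-jet of the metric, and it is affine in the derivatives of highest order. Its linear part sends $\xi^{2j+3}\otimes h$ to
$$ \pm\,|\xi|^{2j}\left(h(\xi,\xi)-|\xi|^2\,\tr h\right)\xi \ , $$
so it is surjective. Choosing the derivatives of the metric one order at a time, we can make $\d\varphi_0,\ldots,\d\varphi_{n-1}$ independent at $x$. For such a metric, the term $j=n$ gives $\alpha_g$ a non-zero symbol of order $2n+2$.

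Hence $\alpha^*(f)\neq 0$ for some $f$ supported in a small ball around $x$. This tensor vanishes identically outside the ball, so it is not natural. By Lemma \ref{Defect}, it is not locally variational either.

\end{document}
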